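\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,subcaption,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\RR}{\mathbb R}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}

\title{The adaptive query problem on 0/1 polytopes\\ with uncertainty areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear optimization over an arbitrary family of sets when each weight is only known to lie in an open uncertainty area and can be queried at a cost. An algorithm queries adaptively until it can name an optimal solution, and it is compared with the cheapest set of queries that would have sufficed. For matroid bases the best deterministic competitive ratio is 2. For matchings and knapsack it is unbounded.

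Our main result determines this ratio for every family: it equals the largest number of elements in which two adjacent vertices of the family's polytope differ. The optimal algorithm runs in polynomial time given an oracle for optimizing over the family, and randomization improves the ratio by less than a factor of 2. We also determine the ratio when the optimal weight must be reported. As consequences, the ratio is at most 2 exactly for delta-matroids, and it is constant for 0/1 programs with a constant number of constraints and bounded integer coefficients.
\end{abstract}

\section{Introduction}

We ask which combinatorial optimization problems can be solved with few queries when their weights are uncertain. We are given a family $\F$ of subsets of a ground set and we want a member of minimum weight. The weight of an element $e$ is hidden in a known set $\A(e)$, its uncertainty area, and is revealed if we pay a cost $c_e$. Queries are made one at a time, and we may stop once some member of $\F$ is optimal whatever the remaining weights are. The \emph{Adaptive Query Problem} asks for an algorithm whose cost is always within a small factor, its competitive ratio, of the cheapest set of queries that proves some solution optimal.

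\begin{figure}[ht]
\tikzset{v/.style={circle,fill=black!25,minimum size=8pt,inner sep=0pt}}
\begin{subfigure}[t]{0.3\textwidth}\centering
\begin{tikzpicture}[font=\small]
\node[v] (a) at (0,0.7) {}; \node[v] (b) at (1.5,0) {}; \node[v] (c) at (1.5,1.4) {};
\draw[thick] (a)--node[below left]{$(0,2)$}(b)--node[right]{$(1,3)$}(c)--node[above left]{$\{0\}$}(a);
\end{tikzpicture}
\caption{Spanning trees: ratio 2.}
\end{subfigure}\hfill
\begin{subfigure}[t]{0.33\textwidth}\centering
\begin{tikzpicture}[font=\small]
\node[v] (a) at (0,0) {}; \node[v] (b) at (1.4,0) {}; \node[v] (c) at (1.4,1.2) {}; \node[v] (d) at (0,1.2) {};
\draw[thick] (a)--node[below]{$(0,5)$}(b)--node[right]{$(3,8)$}(c)--node[above]{$(0,5)$}(d)--node[left]{$(3,8)$}(a);
\end{tikzpicture}
\caption{Perfect matchings: ratio 4.}
\end{subfigure}\hfill
\begin{subfigure}[t]{0.33\textwidth}\centering
\begin{tikzpicture}[scale=0.65]
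\foreach \i in {0,2,4} \draw[thick] (\i,0)--(\i+1,0.8)--(\i+2,0)--(\i+1,-0.8)--cycle;
\foreach \i in {0,2,4,6} \node[v] at (\i,0) {};
\foreach \i in {1,3,5} {\node[v] at (\i,0.8) {}; \node[v] at (\i,-0.8) {};}
\end{tikzpicture}
\caption{Left-to-right paths: ratio 4.}
\end{subfigure}
\caption{Three families and their competitive ratios.}\label{fig:example}
\end{figure}

Figure~\ref{fig:example} shows what can go wrong. In the triangle we must choose one of two uncertain edges. If the first query returns $3/2$ we need the second, whose answer ($1/2$ or $5/2$) might have sufficed alone. In the square we must choose one of two matchings. An adversary answers $4$ three times, and then answers $1$ if the last edge is horizontal and $7$ if it is vertical. This last answer alone proves that the horizontal matching is optimal. In the chain of squares the solutions are long, but each square can be handled separately and the ratio stays at 4. In all three cases the ratio is the size of the largest exchange that cannot be split into smaller ones. We prove that this holds for every family, including those that do not separate into independent parts.

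\paragraph*{Paper outline and results}
In Section~\ref{sec:prelim} we define the \emph{width} $\kappa$ of a family, the largest Hamming distance between adjacent vertices of its polytope. In Section~\ref{sec:walk} we bound the distance between two solutions that are optimal for different weights. Section~\ref{sec:witness} contains the main idea. We show that a linear program over the polytope yields a measure on the uncertain elements such that every set of queries that could ever prove optimality has at least a $1/\kappa$ fraction of the total mass.

In Section~\ref{sec:ratio} we deduce our main result: for every family, the optimal deterministic competitive ratio over all open areas and all query costs is exactly $\kappa$. The randomized ratio lies between $(\kappa+1)/2$ and $\kappa$, and even known independent distributions leave a ratio of $\Omega(\kappa/\log\kappa)$. Hence, in each of these models, a class of problems has a constant ratio if and only if it has bounded width. If the optimal weight must be reported, the exact ratio is a one-sided version of the width. We then apply these results to delta-matroids, to matroids with a side constraint and to 0/1 programs with few constraints. To our knowledge, no constant ratio was known for any of these. Section~\ref{sec:impl} shows that the algorithms run in polynomial time given an optimization oracle. We do not determine the exact randomized ratio, which remains open even for spanning trees.

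\paragraph*{Related Work}
The query model goes back to Kahan~\cite{Kahan}. We group earlier results by the way the queries are chosen.

\subparagraph*{Adaptive online}
Bruce et al.~\cite{Bruce} introduced the method of repeatedly querying a small \emph{witness set}, a set that every optimal choice of queries must meet. It gives the optimal ratio 2 for spanning trees~\cite{EHKMR} and for matroid bases~\cite{EHK}. Megow, Mei{\ss}ner and Skutella~\cite{MMS} extended this to arbitrary costs, obtained a randomized ratio of $1+1/\sqrt2$, and gave an optimal algorithm for computing the weight of a minimum spanning tree; see~\cite{Nezhad} for recent progress on special graphs. For families whose members have at most $d$ elements, Erlebach, Hoffmann and Kammer~\cite{EHK} obtained the ratio $2d$, or $d$ if the weight is required, and showed that this is tight for the worst such family. Mei{\ss}ner~\cite{Meissner} studied the limits of the model beyond matroids and proved lower bounds for matchings, knapsack and integer programs. Megow and Schl\"oter~\cite{MS} observe that the known constant ratios come from problems that reduce to comparing single weights, and they use stochastic assumptions to compare sums. Our lower bound is the two-set construction of~\cite{EHK} placed on an edge of the polytope. Our main contribution is the matching upper bound.

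\subparagraph*{Verification}
Here the weights are given and one seeks a cheapest set of queries that proves optimality. The problem is polynomial for matroids~\cite{Diwan}, NP-hard for explicit families~\cite{EHK}, and $\Sigma_2^p$-complete for knapsack when the value is required~\cite{Schloeter}. Our algorithms are also approximation algorithms for it.

\subparagraph*{Non-adaptive online}
Merino and Soto~\cite{MerinoSoto} find the cheapest set of simultaneous queries that is guaranteed to reveal a uniformly optimal basis of a matroid. Their paper is our starting point and we use its terminology, but we allow adaptivity and drop the matroid assumption.

\subparagraph*{Further related work}
In the priced information model of Charikar et al.~\cite{Charikar}, Cicalese and Laber~\cite{CL} showed that the optimal ratio for evaluating a monotone Boolean function is the size of its largest minimal certificate. Their algorithm lowers the costs along a fractional cover of the certificates, in the manner of the local ratio technique~\cite{BYE}. We borrow this outer loop. Their bound on the cover does not help here, since minimal certificates can be arbitrarily large even when $\kappa=2$.

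\section{Preliminaries. The width of a family.}\label{sec:prelim}

Let $E$ be a set of $n$ elements and let $\F\subseteq 2^E$ have at least two members, called \emph{solutions}. We identify sets with their incidence vectors and write $P=\operatorname{conv}\F$. A solution is \emph{$w$-optimal} if it minimizes $w\cdot x$ over $x\in\F$; maximization is covered by negating the weights. For a vector $s$ and a set $X$ we write $s(X)=\sum_{e\in X}s_e$.

\begin{definition}[Uncertainty system]
An uncertainty system is a pair $(\F,\A)$, where $\A(e)\subseteq\RR$ is nonempty and bounded for each $e\in E$. Let $L_e=\inf\A(e)$ and $U_e=\sup\A(e)$. The element $e$ is \emph{uncertain} if $L_e<U_e$ and \emph{certain} otherwise, and $N$ denotes the set of uncertain elements. The system is \emph{open} if $L_e,U_e\notin\A(e)$ for all $e\in N$.
\end{definition}

A \emph{realization} is a vector $b$ with $b_e\in\A(e)$ for all $e$. A solution is \emph{uniformly optimal} if it is optimal for every realization. Querying $e$ under the realization $b$ replaces $\A(e)$ by $\{b_e\}$.

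\begin{definition}[Certificates]
A set $Q\subseteq E$ is a \emph{certificate} for $b$ if the system obtained by querying $Q$ has a uniformly optimal solution. Given costs $c\in\RR_{\ge0}^E$, an algorithm is \emph{$\rho$-competitive} if for every $b$ it queries a certificate whose (expected) cost is at most $\rho\, c(Q)$ for every certificate $Q$ for $b$.
\end{definition}

Openness is the standard assumption in this model. With closed intervals, even spanning trees have no constant ratio~\cite{EHKMR}. We return to closed areas in Remark~\ref{rem:closed}.

\begin{definition}[Width]
Two distinct solutions are \emph{adjacent} if, for some weight vector, they are the only optimal solutions; equivalently, if they span an edge of $P$. The \emph{width} and the \emph{one-sided width} of $\F$ are
\[
\kappa=\max|x\sd y|\qquad\text{and}\qquad\kappa^+=\max|y\setminus x|,
\]
where both maxima range over the ordered pairs $(x,y)$ of adjacent solutions.
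\end{definition}

We say that the change from $w$ to $u$ \emph{favors} a solution $x$ if $u_e\le w_e$ for $e\in x$ and $u_e\ge w_e$ for $e\notin x$. The \emph{worst weights} for $x$ are given by $w^x_e=U_e$ for $e\in x$ and $w^x_e=L_e$ for $e\notin x$.

\begin{lemma}\label{lem:favor}
Let $x$ be a solution.
\begin{enumerate}
\item[(i)] If $x$ is $w$-optimal and the change from $w$ to $u$ favors $x$, then $x$ is $u$-optimal, and every $u$-optimal solution agrees with $x$ on all $e$ with $u_e\ne w_e$.
\item[(ii)] $x$ is uniformly optimal if and only if it is $w^x$-optimal.
\end{enumerate}
\end{lemma}
\begin{proof}
For every solution $y$ we have $u\cdot(y-x)=w\cdot(y-x)+\sum_{e\in x\sd y}|u_e-w_e|$, which gives (i). For (ii), the change from $w^x$ to any realization favors $x$. Conversely, $w^x$ is a limit of realizations.
\end{proof}

\section{Changing weights and walking on the polytope.}\label{sec:walk}

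Our first lemma is a standard fact from parametric optimization. It is the reason why we need the solutions to be 0/1 vectors.

\begin{lemma}\label{lem:one}
Let $u,v\in\RR^E$ differ in at most one coordinate $e$. If $x$ is the only $u$-optimal solution and $y$ is the only $v$-optimal solution, then $x$ and $y$ are equal or adjacent.
\end{lemma}
\begin{proof}
The weight of $e$ does not affect the comparison of two solutions that agree on $e$. Hence $x=y$ if $x_e=y_e$. Suppose $x_e\ne y_e$ and let the weight of $e$ vary. For every value of it, $x$ is strictly cheaper than all other solutions that agree with $x$ on $e$, and the same holds for $y$. At the value for which $x$ and $y$ have equal weight, they are therefore the only optimal solutions.
\end{proof}

Now let $x$ and $y$ be optimal for two arbitrary weight vectors. We show that few coordinates need to be changed in order to pass from one solution to the other.

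\begin{definition}[Free and conflicting elements]
Let $x$ be $a$-optimal and let $y$ be $w$-optimal. An element $e$ is \emph{free} if $(a_e-w_e)(x_e-y_e)>0$, and \emph{conflicting} if $(a_e-w_e)(x_e-y_e)<0$.
\end{definition}

Both kinds of elements belong to $x\sd y$. On a free element we can choose a single weight that favors both solutions at once.

\begin{lemma}\label{lem:walk}
Let $S$ be the set of free elements and $T$ the set of conflicting elements. Then
\[
|S\cup T|\le\kappa\,|T|\qquad\text{and}\qquad|(S\cup T)\cap y|\le\kappa^+|T|.
\]
\end{lemma}
\begin{proof}
Define $u,v\in\RR^E$ as follows.
\begin{itemize}
\item If $e\in x\cap y$, let $u_e=v_e=\min(a_e,w_e)$. If $e\notin x\cup y$, let $u_e=v_e=\max(a_e,w_e)$.
\item If $e\in(x\sd y)\setminus T$, let $u_e=v_e=(a_e+w_e)/2$.
\item If $e\in T$, let $u_e=a_e-(x_e-y_e)$ and $v_e=w_e+(x_e-y_e)$.
\end{itemize}
The change from $a$ to $u$ favors $x$, and the change from $w$ to $v$ favors $y$. Both changes are nonzero on every element of $S\cup T$. By Lemma~\ref{lem:favor}, all $u$-optimal solutions agree with $x$ on $S\cup T$, and all $v$-optimal solutions agree with $y$ on $S\cup T$.

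The vectors $u$ and $v$ differ only on $T$. So there are vectors $u=u^0,u^1,\dots,u^{|T|}=v$ such that consecutive ones differ in at most one coordinate. Add the same generic vector to all of them. If it is small enough, the $i$-th perturbed vector has a unique optimal solution $x^i$, and $x^i$ is $u^i$-optimal. By Lemma~\ref{lem:one}, $x^{i-1}$ and $x^i$ are equal or adjacent.

Since $x^0$ agrees with $x$ and $x^{|T|}$ agrees with $y$ on $S\cup T$, each element of $S\cup T$ is added or removed in one of the $|T|$ steps. Each element of $(S\cup T)\cap y$ is added in one of them. A step changes at most $\kappa$ elements and adds at most $\kappa^+$.
\end{proof}

\section{Fractional witnesses}\label{sec:witness}

The algorithm does not know the realization, so it has to guard against every set that might turn out to be a certificate.

\begin{definition}
A set $Q\subseteq N$ is \emph{sufficient} if there are a vector $a$ and an $a$-optimal solution $x$ such that $L_e<a_e<U_e$ for $e\in Q$ and $a_e=w^x_e$ for $e\notin Q$.
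\end{definition}

In an open system, the uncertain elements of any certificate form a sufficient set. This follows by applying Lemma~\ref{lem:favor}(ii) after querying the certificate.

For matroids one can find two elements such that every sufficient set contains one of them. In general we look instead for a nonzero vector $s\ge0$ that puts a large share of its mass on every sufficient set. We obtain it from a fractional solution. Let $m_e=(L_e+U_e)/2$ and $r_e=(U_e-L_e)/2$, and define
\[
\Phi(z)=\sum_{e\in E}\Bigl(m_ez_e+r_e\bigl|z_e-\tfrac12\bigr|\Bigr).
\]
This convex function charges the first half of $z_e$ at the rate $L_e$ and the second half at the rate $U_e$.

\begin{definition}[Central point]
The \emph{spread} of $z\in P$ is the vector $s$ with $s_e=\min(z_e,1-z_e)$ for $e\in N$ and $s_e=0$ for $e\notin N$. A \emph{central point} is a minimizer of $\Phi$ over $P$ that has the smallest total spread $s(N)$ among all minimizers.
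\end{definition}

\begin{lemma}\label{lem:support}
Let $z$ be a central point. For every sufficiently small $\eps>0$ there is a vector $w$ such that $z$ minimizes $w\cdot z$ over $P$, and
\begin{enumerate}
\item[(i)] $w_e=m_e$ for $e\notin N$, and $L_e+\eps\le w_e\le U_e-\eps$ for $e\in N$;
\item[(ii)] for $e\in N$, $w_e=L_e+\eps$ if $z_e<1/2$, and $w_e=U_e-\eps$ if $z_e>1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the polytope $R=\{(z,t)\in P\times\RR^N:|z_e-\frac12|\le t_e\le\frac12\text{ for all }e\in N\}$ and the linear program
\begin{equation}\label{eq:lp}
\min\Bigl\{m\cdot z+\sum_{e\in N}(r_e-\eps)\,t_e:(z,t)\in R\Bigr\}.
\end{equation}
For $0\le\eps<\min_{e\in N}r_e$, its optimal solutions satisfy $t_e=|z_e-\frac12|=\frac12-s_e$. Since $R$ has finitely many vertices, the optimal solutions for small $\eps>0$ are exactly those optimal solutions for $\eps=0$ that maximize $t(N)$. Their $z$-parts are the central points.

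Hence our point $z$ minimizes the convex function $\Phi_\eps(z)=m\cdot z+\sum_{e\in N}(r_e-\eps)|z_e-\frac12|$ over $P$. By the optimality condition for convex programs, some subgradient $w$ of $\Phi_\eps$ at $z$ has the property that $z$ minimizes $w\cdot z$ over $P$. The subgradients of $\Phi_\eps$ at $z$ are exactly the vectors satisfying (i) and (ii).
\end{proof}

If the spread vanishes, no query is needed. In that case the midpoint rule of Kasperski and Zieli\'nski~\cite{KZ} finds the answer.

\begin{lemma}\label{lem:stop}
If a central point has spread zero, then every $m$-optimal solution is uniformly optimal.
\end{lemma}
\begin{proof}
Write the central point $z$ as a convex combination of solutions, and let $x$ be one with positive coefficient. Then $x$ agrees with $z$ on $N$. For all small $\eps$, the solution $x$ is optimal for the vector $w$ of Lemma~\ref{lem:support}, and this vector tends to $w^x$ as $\eps\to0$. So $x$ is uniformly optimal by Lemma~\ref{lem:favor}(ii).

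The change from $w^x$ to $m$ favors $x$ and is nonzero on all of $N$. Thus an $m$-optimal solution $y$ agrees with $x$ on $N$ and satisfies $m\cdot y=m\cdot x$. It follows that $y$ and $x$ have the same weight in every realization.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:witness}
Let $s$ be the spread of a central point. Every sufficient set $Q$ satisfies $s(N)\le\kappa\,s(Q)$.
\end{theorem}
\begin{proof}
Let $z$ be the central point, and let $x$ and $a$ show that $Q$ is sufficient. Choose $\eps$ so small that Lemma~\ref{lem:support} provides a vector $w$ and that $L_e+\eps<a_e<U_e-\eps$ for all $e\in Q$. As $z\in P$, there is a random solution $y$ with expectation $z$. Every outcome of $y$ with positive probability is $w$-optimal. For such an outcome let
\[
B(y)=\bigl\{e\in Q\cap(x\sd y):|y_e-z_e|\ge\tfrac12\bigr\}.
\]
These are the queried elements on which $y$ differs from $x$ and takes a value that it has with probability at most $1/2$.

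We claim that every $e\in N\cap(x\sd y)$ outside $B(y)$ is free. There are two cases.
\begin{itemize}
\item Let $e\notin Q$. If $e\in x$, then $a_e=U_e>w_e$. If $e\notin x$, then $a_e=L_e<w_e$.
\item Let $e\in Q$, so that $|y_e-z_e|<1/2$. If $e\in x$, then $y_e=0$ and $z_e<1/2$, so $w_e=L_e+\eps<a_e$. If $e\notin x$, then $y_e=1$ and $z_e>1/2$, so $w_e=U_e-\eps>a_e$.
\end{itemize}
In each case $(a_e-w_e)(x_e-y_e)>0$, which proves the claim. Certain elements have $a_e=w_e$ and are not conflicting. Hence the set $T$ of conflicting elements is contained in $B(y)$. By Lemma~\ref{lem:walk}, there are at most $(\kappa-1)|T|\le(\kappa-1)|B(y)|$ free elements, and therefore
\begin{equation}\label{eq:count}
|N\cap(x\sd y)|\le\kappa\,|B(y)|.
\end{equation}

We now take expectations. For $e\in N$ we have $\Pr[y_e\ne x_e]=|z_e-x_e|\ge s_e$, so the left side of \eqref{eq:count} has expectation at least $s(N)$. An element $e\in Q$ can belong to $B(y)$ only if $y_e=1-x_e$ and $|z_e-x_e|\le1/2$. When the latter holds, $\Pr[y_e\neq x_e]=|z_e-x_e|=s_e$. Thus $\Pr[e\in B(y)]\le s_e$ in all cases, and the right side of \eqref{eq:count} has expectation at most $\kappa\,s(Q)$.
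\end{proof}

\section{Optimal query algorithms}\label{sec:ratio}

Algorithm~\ref{alg:main} pays for the uncertain elements in proportion to their spread, and queries an element once it is fully paid for.

\begin{algorithm}[ht]
\caption{\texttt{Central point algorithm}}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input:} An uncertainty system $(\F,\A)$ and costs $c\in\RR^E_{\ge0}$.
\Statex \textbf{Output:} A solution that is optimal for the hidden realization.
\State $c'\gets c$;
\Loop
\State $s\gets$ the spread of a central point of the current system;
\If{$s=0$} \Return an $m$-optimal solution of the current system;\EndIf
\State $\lambda\gets\min\{c'_e/s_e:s_e>0\}$;\quad $c'\gets c'-\lambda s$;
\State Query an element $e$ with $s_e>0$ and $c'_e=0$, and update $\A(e)$;
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $\F$ be any family and let $\kappa$ be its width.
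\begin{enumerate}
\item[(i)] Algorithm~\ref{alg:main} is $\kappa$-competitive for every open system $(\F,\A)$ and all costs.
\item[(ii)] There are areas, each an open interval or a singleton, such that under unit costs no deterministic algorithm is better than $\kappa$-competitive and no randomized algorithm is better than $(\kappa+1)/2$-competitive.
\item[(iii)] If $\kappa\ge2$, there are independent distributions on these areas such that every algorithm, even one that knows them, has expected cost at least $(\kappa-1)/(2\ln\kappa)$ times the expected cost of a cheapest certificate.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Every iteration but the last makes an uncertain element certain, so the algorithm stops. Its answer is uniformly optimal in the final system by Lemma~\ref{lem:stop}.

Fix the realization and a certificate $Q$ for it. Let $s^i$ and $\lambda_i$ be the values in the $i$-th iteration that makes a query. At that time $Q$ is still a certificate, so its uncertain elements form a sufficient set of the current system. Since $s^i$ vanishes on certain elements, Theorem~\ref{thm:witness} gives $s^i(E)\le\kappa\,s^i(Q)$. As $c'$ stays nonnegative, every element satisfies $\sum_i\lambda_is^i_e\le c_e$, with equality if it is queried. The cost of the algorithm is therefore at most
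\[
\sum_i\lambda_i\,s^i(E)\le\kappa\sum_i\lambda_i\,s^i(Q)\le\kappa\,c(Q).
\]

(ii) Take adjacent solutions $x,y$ with $|x\sd y|=\kappa$. Let $D=x\sd y$ and $k=|D|$. Let $w^\circ$ be a vector for which $x$ and $y$ are the only optimal solutions. Each $e\notin D$ is certain with weight $w^\circ_e$. Each $e\in D$ has weight
\[
w_e=w^\circ_e+\eta\,(x_e-y_e)\,\tau_e,\qquad\text{for an unknown }\tau_e\in(-k,1).
\]
We choose $\eta>0$ so small that no solution other than $x$ and $y$ is ever optimal. Note that $w\cdot x-w\cdot y=\eta\,\tau(D)$.

We only use realizations with $\tau_e\in\{0,1-k\}$, and we call $e$ \emph{decisive} if $\tau_e=1-k$. A single decisive element is a certificate, since it forces $\tau(D)\le0$. On the other hand, if all answers so far are $0$ and some element of $D$ is unqueried, then $\tau(D)$ can have either sign and the algorithm cannot stop.

Against a deterministic algorithm, answer $0$ to the first $k-1$ queries in $D$ and make the last element decisive. The algorithm makes $k$ queries where one suffices. Against a randomized algorithm, make one uniformly random element of $D$ decisive. The expected number of queries is at least $(k+1)/2$, and again one suffices.

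(iii) Make each element of $D$ decisive independently with probability $\alpha=(\ln k)/k$, so that $(1-\alpha)^k\le1/k$. Any algorithm makes at least $\sum_{j=0}^{k-1}(1-\alpha)^j\ge(k-1)/\ln k$ queries in expectation. A cheapest certificate has expected size at most $1+k(1-\alpha)^k\le2$.
\end{proof}

\begin{remark}[Closed areas]\label{rem:closed}
Suppose that every area contains its infimum and supremum, as closed intervals and finite sets do. Algorithm~\ref{alg:main} is still correct, because Section~\ref{sec:witness} depends only on $L$ and $U$. Moreover, it pays at most $\kappa\,c(Q)$ for every set $Q$ whose answers prove that some solution $x$ is the \emph{unique} optimum. Indeed, in each iteration $x$ is the unique optimum when $Q$ has its real weights and the other elements have their current worst weights for $x$. This remains true if we move the weights of the uncertain elements of $Q$ slightly into $(L_e,U_e)$. So these elements form a sufficient set, and the proof above applies.
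\end{remark}

Sometimes the optimal weight is also required. A \emph{value certificate} is a set of queries after which the optimal weight is the same for all remaining realizations. Competitiveness is then measured against value certificates.

\begin{theorem}\label{thm:value}
For every family, the optimal deterministic ratio for computing the optimal weight, over all open areas and all costs, is exactly $\kappa^+$. No randomized algorithm has a ratio below $(\kappa^++1)/2$.
\end{theorem}
\begin{proof}
Among the $L$-optimal solutions, let $y$ be one with the fewest uncertain elements. If it has none, then it is uniformly optimal and its weight is known, so we stop. Otherwise we run an iteration of Algorithm~\ref{alg:main} with $s$ equal to the incidence vector of $y\cap N$. As in the proof of Theorem~\ref{thm:main}(i), it suffices to show that
\[
|y\cap N|\le\kappa^+|y\cap Q|
\]
for every value certificate $Q\subseteq N$ of the current system.

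Let $b$ be the realization and let $x$ be $b$-optimal. Then $x\cap N\subseteq Q$, for otherwise we could lower the weight of an unqueried element of $x$, and with it the optimum. Hence $x$ has constant weight once $Q$ is queried, and so it is uniformly optimal. By Lemma~\ref{lem:favor}(ii), $x$ is $a$-optimal, where $a_e=b_e$ for $e\in Q$ and $a_e=L_e$ for $e\notin Q$.

Let $w_e=L_e+\eps$ for $e\in N$ and $w_e=L_e$ for $e\notin N$. For small $\eps>0$ the solution $y$ is $w$-optimal, and $w_e<a_e$ for all $e\in Q$. An uncertain element of $x\setminus y$ lies in $Q$ and is free. An uncertain element of $y\setminus x$ is conflicting if it lies in $Q$ and free if it does not. Certain elements are neither. Lemma~\ref{lem:walk} now gives $|N\cap(y\setminus x)|\le\kappa^+|Q\cap(y\setminus x)|$. Together with $N\cap y\cap x\subseteq Q$ and $\kappa^+\ge1$, this proves the inequality.

For the lower bounds, repeat the proof of Theorem~\ref{thm:main}(ii) with adjacent solutions such that $|y\setminus x|=\kappa^+$, and with $D=y\setminus x$. The optimal weight is $w^\circ\cdot x-\eta\max(\tau(D),0)$. A decisive element determines it, and fewer than $|D|$ answers equal to $0$ do not.
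\end{proof}

The rest of this section applies the two theorems. Families whose members have at most $d$ elements have $\kappa\le2d$ and $\kappa^+\le d$, and matroid bases have $\kappa\le2$ and $\kappa^+\le1$. This recovers the deterministic ratios of~\cite{EHKMR,EHK,MMS} mentioned in the introduction. Below, the \emph{ratio} of a family is its optimal deterministic ratio for finding an optimal solution.

\paragraph*{Delta-matroids}
A nonempty family is a delta-matroid if for all members $x,y$ and every $e\in x\sd y$ there is $f\in x\sd y$ such that $x\sd\{e,f\}$ is a member.

\begin{corollary}
A family has ratio at most 2 if and only if it is a delta-matroid.
\end{corollary}
\begin{proof}
By the Gelfand--Serganova theorem (see~\cite{BGW}), a family is a delta-matroid if and only if every edge of its polytope is parallel to a unit vector, or to the sum or difference of two unit vectors. For a 0/1 polytope this means $\kappa\le2$.
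\end{proof}

\paragraph*{Matroids with a side constraint}
The next corollary covers, for instance, spanning trees with a prescribed degree at one vertex.

\begin{corollary}
Let $\F$ consist of the bases of a matroid that contain exactly $q$ elements of a given set $X$. Then $\F$ has ratio at most 4.
\end{corollary}
\begin{proof}
Every edge of the base polytope exchanges one element for another, so it changes $z(X)$ by at most one. Hence the section of the base polytope by the hyperplane $z(X)=q$ has only 0/1 vertices, and it equals $P$. Each edge of this section lies in a face of the base polytope of dimension at most two. Such a face is a 0/1 polytope with at most four vertices, so any two of them are at most two exchanges apart.
\end{proof}

\paragraph*{Programs with few constraints}

\begin{corollary}
Let $\F=\{x\in\{0,1\}^E:Mx\le d\}$, where $M$ is an integer matrix with $h$ rows and entries of absolute value at most $\Delta\ge1$. Then $\F$ has ratio at most $(2h\Delta+1)^h$. In particular, knapsack with integer sizes at most $\Delta$ has ratio at most $2\Delta+1$, whatever the capacity and the number of items.
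\end{corollary}
\begin{proof}
We use the bound on Graver bases of Eisenbrand, Hunkenschr\"oder and Klein~\cite{EHKl}. For an integer matrix with $h$ rows and entries bounded by $\Delta$, every nonzero integer vector in the kernel is a sign-compatible sum of nonzero integer kernel vectors of $\ell_1$-norm at most $(2h\Delta+1)^h$.

Let $x,y$ be adjacent. Apply this fact to the matrix $[M\ I]$ and the vector $(y-x,\,M(x-y))$, and let $(g,-Mg)$ be one of the summands. Then $g\ne0$. By sign-compatibility, $x+g$ and $y-g$ are 0/1 vectors whose slacks lie between those of $x$ and $y$, so both are solutions. Their sum is $x+y$. Hence both are optimal for a weight vector whose only optimal solutions are $x$ and $y$. It follows that $x+g=y$, and so $|x\sd y|=\|g\|_1\le(2h\Delta+1)^h$.
\end{proof}

\paragraph*{Stable sets and matchings}
For these problems we obtain the exact ratio on each individual graph.

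\begin{corollary}
The ratio for the stable sets of a graph is the largest order of a connected induced bipartite subgraph. The ratio for its matchings is the largest number of edges in a path or an even cycle.
\end{corollary}
\begin{proof}
Chv\'atal~\cite{Chvatal} proved that two stable sets are adjacent if and only if their symmetric difference induces a connected subgraph. This subgraph is bipartite, and every connected induced bipartite subgraph arises from its two color classes. For matchings, apply this to the line graph.
\end{proof}

\section{Algorithmic implementation}\label{sec:impl}

Assume that the limits $L_e,U_e$, the costs and the revealed weights are rational. Assume also that we have an oracle that returns a $w$-optimal solution for any rational $w$. The algorithms need no other access to $\F$. In particular, they need not know its width.

\begin{theorem}
The algorithms of Theorems~\ref{thm:main} and~\ref{thm:value} run in oracle-polynomial time.
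\end{theorem}
\begin{proof}
There are at most $n+1$ iterations. The polytope $P$ has 0/1 vertices, so its facets have encoding length polynomial in $n$. For such polytopes, optimization and separation are equivalent in oracle-polynomial time~\cite{GLS}. We thus obtain a separation oracle for $P$, hence one for the polytope $R$ of Lemma~\ref{lem:support}, and hence we can find an optimal vertex of \eqref{eq:lp}.

The vertices of $R$ have polynomial encoding length. So any two distinct values of the objective with $\eps=0$ at vertices differ by at least $2^{-\ell}$, for some $\ell$ polynomial in the size of the data. Since $0\le t(N)\le n/2$, any positive $\eps$ below both $2^{-\ell}/n$ and $\min_{e\in N}r_e$ yields a central point. In the same way, the solution $y$ of Theorem~\ref{thm:value} is found by one oracle call with weights $L_e+\eps$ on $N$.

Finally, the numbers $\lambda_i$ solve the triangular system $\sum_i\lambda_is^i_e=c_e$, where $e$ ranges over the queried elements. They and the residual costs therefore have polynomial encoding length.
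\end{proof}

Polynomial-time oracles exist for the first three applications. For a delta-matroid one uses the greedy algorithm, given a test of whether a partial assignment extends to a solution. For a matroid with a side constraint one uses matroid intersection. For a fixed number of constraints with bounded coefficients one uses dynamic programming over the partial row sums.

\end{document}
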